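\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}

\newcommand{\N}{\mathbf{N}}
\newcommand{\DT}{\mathsf{D}_{\mathbf{T}}}
\newcommand{\PA}{\mathrm{PA}_s}
\newcommand{\lto}{\multimap}
\newcommand{\sqle}{\sqsubseteq}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\op}[1]{\mathrm{#1}}
\newcommand{\tm}[1]{\mathtt{#1}}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Keeping Time in the Tropics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Grade Variables Are Complete for Productivity, Cost and Lookahead}
\institute{}
\maketitle

\begin{abstract}
Cerda and Dal Lago characterised the productive $\lambda$-terms by infinitary
derivations with tropical intersection types. They left open how to combine grade
variables with recursive types, and how to extract exact costs. We answer both questions
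with a system $\DT$ whose derivations are \emph{finite} and whose recursive types are
unrestricted. Over any theory extending Peano arithmetic, an untyped program with an
infinite input is typable if and only if the theory proves it productive. The typing can
be chosen to give the exact cost of every level of the B\"ohm tree, and the exact input
cells read there. With Presburger indices, checking a typing is decidable, and the typable
stream functions are precisely those computable in polynomial time.
\end{abstract}

\section{Introduction: Finite Certificates for Infinite Computation}

Three questions arise about a program that consumes and produces infinite data. Will each
piece of output appear? How much work does it take? How much input does it need? In this
paper we show that one finite typing derivation can answer all three, for every program
whose productivity can be proved at all.

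\subsubsection{Two Ways of Typing Productivity.}
Guarded type systems \cite{Nak00,AM13,Gua18} certify productivity by finite derivations,
but require programs to follow a particular discipline. Infinitary intersection types
\cite{Via17} accept every productive $\lambda$-term, that is, every hereditarily head
normalising one, but their derivations are infinite. Some trade-off is necessary, because
the productive terms are not recursively enumerable \cite{Tat08}.

Cerda and Dal Lago \cite{CD26a} obtained a system of each kind by reading the grades of
the tropical semiring as delays. They proposed two continuations. One is to let grades
depend on parameters, so as to describe a lookahead determined at run time; here they
identify the interaction with recursive types as the main obstacle. The other is to
recover the exact cost of finite observations from a derivation.

\subsubsection{From Guarded Types to Finitary Families.}
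In our system the domain of an arrow is an indexed family $[A:G]_{\vec x\mid\varphi}$.
For each $\vec x$ satisfying $\varphi$, the argument is used once, at type $A$, after a
delay~$G$. Recursive types need no guard. We only ask that a family supplied as an
argument have finitely many elements of each grade. This is the finitariness condition of
\cite{CD26a}. When uses are counted it ensures productivity without any condition on
types, and it can be stated by a formula of arithmetic.

\subsubsection{Completeness, Cost and Feasibility.}
Section~\ref{sec:system} defines the system $\DT$. It is parametrised by a theory
$\Theta$ in which side conditions are proved. Programs are arbitrary untyped terms, and
their input may be a stream, a tree, a real number or another program.

Section~\ref{sec:main} proves the main result. If $\Theta$ extends Peano arithmetic, then
\[
  M \text{ is typable over } \Theta
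  \quad\Longleftrightarrow\quad
  \Theta \text{ proves that } M \text{ is productive}.
\]
The term $M$ is typed as it stands, and the typing gives its cost and its reads at every
depth. Hence $\DT$ over $\Theta$ accepts every program accepted by any productivity
criterion whose soundness $\Theta$ proves.

Section~\ref{sec:poly} restricts the indices to Presburger arithmetic. All side conditions
become decidable, and the typable programs compute exactly the polynomial-time functions
on streams. These include non-causal functions with arbitrary polynomial lookahead.

\subsubsection{Related Work.}
Indexed exponentials come from bounded linear logic \cite{GSS92}. Completeness relative to
an index logic is due to Dal Lago and Gaboardi \cite{DG12}, for terminating programs of
PCF. That is the closest precedent, but its types decorate simple types and its outputs
are finite. Indexed presentations of intersection types for untyped terms are studied by
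Ehrhard \cite{Ehr20} and by Breuvart and Olimpieri \cite{BO24}, who suggest a connection
with productivity.

Recording one delay for each use of an argument is the idea of the auxiliary system of
\cite{CD26a}, extended to other semirings in \cite{CD26b}. Our soundness proof adapts the
counting argument of de Carvalho \cite{dC18}, and our output types play the role of tight
typings \cite{AGK20}. De Carvalho also related finite derivations to terminating runs of
Krivine's machine \cite{Kri07}. We use that idea on infinite runs, where it replaces the
limit constructions of \cite{Via17,CD26a} by explicit formulas. Polynomial time on streams
has been characterised by interpretations of first-order programs \cite{FHHP15}, and a
light linear calculus of causal functions is given in \cite{Dal16}.

\section{Recursive Types \emph{via} Grade Variables}\label{sec:system}

We first fix the programs and the quantities to be measured (\S\,\ref{ssec:programs}).
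Then we give the typing rules and apply them to a fixed-point combinator
(\S\,\ref{ssec:rules}).

\subsection{Programs, Inputs and Traces}\label{ssec:programs}

\begin{definition}[Programs and inputs]
A \emph{format} is a list $P_1,\dots,P_D$ of $\lambda$-terms with free variables among
$z_1,\dots,z_r$, where $r\ge1$. An \emph{input} is a map $s:\N\to\{1,\dots,D\}$. We add a
constant $\iota_a$ for each \emph{address} $a\in\N$, and write $P[a]$ for $P$ with each
$z_j$ replaced by $\iota_{ra+j}$. A \emph{read} is a reduction
\[ \iota_a\to P_{s(a)}[a]. \]
A \emph{program} is a term $M=P_0[0]$, where $P_0$ is a $\lambda$-term with no free
variable other than~$z_0$.
\end{definition}

Put $\tm d_k\eqdef\lambda x_1\dots x_D.x_k$. The format $P_k=\lambda c.c\,\tm d_k\,z_1$
gives Scott-encoded streams of digits, and $\lambda c.c\,\tm d_k\,z_1z_2$ gives infinite
binary trees. The format $\tm S,\tm K,z_1z_2$ gives every closed $\lambda$-term up to
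$\beta$-conversion.

Fix a format and an input. \emph{Head reduction} contracts the $\beta$-redex, or reads the
constant, in head position. The B\"ohm tree of $M$ is computed from $M$ at depth~$0$: a
term at depth $t$ is head reduced to $\lambda x_1\dots x_k.yN_1\dots N_l$, and the $N_j$
are then evaluated at depth $t+1$. The program is \emph{productive on $s$} if all these
head reductions terminate.

\begin{definition}[Traces]
At depth $t$, each $\beta$-step and each of the $k$ abstractions of a head normal form
produces an \emph{event} $(\lambda,t)$. Each read of $\iota_a$ produces an event $(a,t)$.
The \emph{trace} $\op{Tr}^n_s(M)$ is the multiset of events at depths at most~$n$.
\end{definition}

The $\lambda$-events measure cost and the others measure lookahead. For multisets of pairs
(label, time), write $X\sqle X'$ if some injection from $X$ to $X'$ preserves labels and
does not increase times. Thus $X'$ provides everything in $X$, possibly earlier.

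\subsection{The Typing System}\label{ssec:rules}

Let $\PA$ be Peano arithmetic with a function symbol $s$ taking values in
$\{1,\dots,D\}$, and with induction for all formulas. An \emph{index theory} $\Theta$ is
an extension of $\PA$ in the same language, or Presburger arithmetic. \emph{Constraints}
$\Phi,\varphi$ are its formulas. \emph{Index terms} $G,I,J,W$ may use symbols for the
functions definable in~$\Theta$. We write $\Phi\Vdash\varphi$ if $\Theta$ proves the
universal closure of $\Phi\to\varphi$. An input \emph{satisfies} $\Theta$ if
$(\N,s)\models\Theta$, so $\Theta$ can express assumptions on inputs.

\begin{definition}[Families]
A \emph{comprehension} $[E:G]_{\vec x\mid\varphi}$ binds $\vec x$. It has one element,
with label $E$ and grade $G$, for each value of $\vec x$ satisfying $\varphi$. A
\emph{family} $F$ is a finite formal sum of comprehensions. We obtain
$\sum_{\vec x\mid\varphi}(G+F)$ by replacing each summand $[E:H]_{\vec y\mid\psi}$ of $F$
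with $[E:G+H]_{\vec x\vec y\mid\varphi\wedge\psi}$. The comprehension
$[E:G]_{\vec x\mid\varphi}$ is \emph{finitary under} $\Phi$ if
\[ \Phi\Vdash\forall t\,\exists b\,\forall\vec x\,
   (\varphi\wedge G\le t\to\vec x\le b). \]
\end{definition}

We omit empty binders and true constraints. Labels are types, or \emph{requests} $(I,A)$
made of an address and a type, or the symbol $\lambda$. A family of the last kind is a
\emph{weight}.

\begin{definition}[Types]
Types are given by
\[ A,B \;::=\; \alpha \;\mid\; X(\vec I) \;\mid\; [A:G]_{\vec x\mid\varphi}\lto B. \]
Each of finitely many symbols $X$ has a declaration
$X(\vec x)\eqdef(\varphi_1:A_1\mid\dots\mid\varphi_l:A_l)$ with free index variables among
$\vec x$. Each $A_i$ is $\alpha$ or an arrow, and $\Theta$ proves that exactly one
$\varphi_i$ holds. Declarations may refer to one another without restriction.
\end{definition}

We write $m$ for the domain of an arrow, and $A\to B$ for $[A:0]\lto B$. The next two
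relations are defined by simultaneous induction.

\begin{definition}[Comparison and equivalence]
A \emph{comparison}
\[ \textstyle\Phi\vdash\sum_k[E_k:G_k]_{\vec x_k\mid\varphi_k}
   \;\sqle\;[E:G]_{\vec y\mid\psi} \]
is given by tuples of index terms $\vec J_k$. Under $\Phi$, the theory must prove that the
maps $\vec x_k\mapsto\vec J_k$ form an injection from the disjoint union of the sets
$\varphi_k$ into the set $\psi$. For each $k$ we also require
\[ \Phi\wedge\varphi_k\Vdash G[\vec J_k/\vec y]\le G_k
   \qquad\text{and}\qquad
   \Phi\wedge\varphi_k\vdash E_k\equiv E[\vec J_k/\vec y]. \]
The comparison is \emph{exact} if the injection is provably a grade-preserving bijection.

On types, $\Phi\vdash A\equiv B$ is the least equivalence relation such that:
\begin{itemize}
\item $X(\vec I)\equiv X(\vec J)$ if $\Phi\Vdash\vec I=\vec J$;
\item $X(\vec I)\equiv A_i[\vec I/\vec x]$ if $\varphi_i:A_i$ is a clause of $X$ and
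  $\Phi\Vdash\varphi_i[\vec I/\vec x]$;
\item $m\lto B\equiv m'\lto B'$ if $\Phi\vdash m\sqle m'$ exactly and
  $\Phi\vdash B\equiv B'$.
\end{itemize}
Two requests are equivalent if their types are equivalent and their addresses are provably
equal. Finally, $\lambda\equiv\lambda$.
\end{definition}

A judgement has the form $\Phi;\Gamma\vdash^wN:A$, where $w$ is a weight. The context
$\Gamma$ assigns a family of types to each variable, and a family of requests to the
symbol $\iota$. Omitted entries are the empty sum $0$, and operations on contexts are
pointwise.

\begin{definition}[Typing rules]
Derivations are finite trees built from the rules
\begin{gather*}
\frac{}{\Phi;\,x:[A:0]\vdash^0x:A}\;\mathsf{(ax)}
\qquad
\frac{}{\Phi;\,\iota:[(I,A):0]\vdash^0\iota_I:A}\;\mathsf{(in)}
\\[1ex]
\frac{\Phi;\,\Gamma,x:m\vdash^wN:B}
     {\Phi;\,\Gamma\vdash^{w+[\lambda:0]}\lambda x.N:m\lto B}\;\mathsf{(abs)}
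\\[1ex]
\frac{\Phi;\,\Gamma\vdash^wN:[A:G]_{\vec x\mid\varphi}\lto B
      \qquad \Phi\wedge\varphi;\,\Delta\vdash^vN':A}
     {\Phi;\,\Gamma+\sum_{\vec x\mid\varphi}(G+\Delta)
      \vdash^{w+\sum_{\vec x\mid\varphi}(G+v)}NN':B}\;\mathsf{(app)}
\end{gather*}
and a rule $\mathsf{(sub)}$. This last rule replaces the type by an equivalent one, or
replaces a context entry or weight $F$ by $F'$ when $\Phi\vdash F\sqle F'$. In
$\mathsf{(app)}$, the variables $\vec x$ are fresh for $\Phi$ and $N'$, and
$[A:G]_{\vec x\mid\varphi}$ must be finitary under~$\Phi$.
\end{definition}

The type of a whole program must demand its entire B\"ohm tree. We therefore require head
variables to demand each of their arguments once, one stage later.

\begin{definition}[Output types]\label{def:output}
Choose constraints $\op{out}_X(\vec x)$ and $\op{prb}_X(\vec x)$ for each symbol $X$.
Extend them to constraints $\op{Out}(A)$ and $\op{Prb}(A)$ (``$A$ is a probe'') as
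follows. Both are true at $\alpha$, and they are $\op{out}_X(\vec I)$ and
$\op{prb}_X(\vec I)$ at $X(\vec I)$. Moreover:
\begin{itemize}
\item $\op{Out}(m\lto B)$ says that $\op{Out}(B)$ holds and all elements of $m$ satisfy
  $\op{Prb}$;
\item $\op{Prb}(m\lto B)$ says that $\op{Prb}(B)$ holds and $m$ has exactly one element,
  which has grade $1$ and satisfies $\op{Out}$.
\end{itemize}
For every clause of every $X$ we require
$\op{out}_X\wedge\varphi_i\Vdash\op{Out}(A_i)$ and
$\op{prb}_X\wedge\varphi_i\Vdash\op{Prb}(A_i)$. A type $B$ is an \emph{output type}, for
this choice, if $\top\Vdash\op{Out}(B)$.
\end{definition}

\begin{definition}[Typing programs]\label{def:typing}
A \emph{typing of $M$ over $\Theta$} consists of an output type $B$, a finitary
comprehension $\rho=[(W,A):G]_{\vec x\mid\chi}$, and derivations of
\begin{gather*}
\top;\,\iota:R_0\vdash^{w_0}M:B,
\qquad
\chi\wedge s(W)=k;\,\iota:R\vdash^vP_k[W]:A\quad(1\le k\le D),\\
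\textstyle\top\vdash R_0+\sum_{\vec x\mid\chi}(G+R)\sqle\rho.
\end{gather*}
Every index variable must be introduced by an enclosing binder. The \emph{weight} of the
typing is $w_0+\sum_{\vec x\mid\chi}(G+v)$. The typing is \emph{exact} if all its
comparisons are.

An \emph{oblivious} typing is defined in the same way with all addresses erased. There is
then a single constant $\iota$, and each $P_k$ is typed under $\chi$ alone.
\end{definition}

The family $\rho$ schedules the input cells. The last condition says that it serves the
requests of the program and those of the cells themselves.

\begin{example}[Recursion]\label{ex:Y}
Let $Y\eqdef\lambda f.\delta\delta$ with $\delta\eqdef\lambda x.f(xx)$. For any type
$A(t)$, put
\[ C(t)\eqdef[A(t+1):1]\lto A(t),\qquad
   X(t)\eqdef[X(u):u-t]_{u\mid u>t}\lto A(t). \]
We type $xx:A(t+1)$ by giving its head the type $X(t+1)$. If $f$ has type $C(t)$, the
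entry for $x$ in the typing of $f(xx)$ is then
$[X(t+1):1]+[X(u):u-t]_{u\mid u>t+1}$. This compares exactly with the domain of $X(t)$.
Hence $f:[C(t):0]\vdash\delta:X(t)$, and
\[ \vdash^{[\lambda:0]+[\lambda:t]_t}Y:[C(t):t]_t\lto A(0). \]
For $A(t)=\alpha$ this is an output type. The weight lists the abstraction $\lambda f$ and
one $\beta$-step at each depth.
\end{example}

\section{Grade Variables Characterising Provable Productivity}\label{sec:main}

We state the characterisation in \S\,\ref{ssec:statements}, and prove its two directions
in \S\,\ref{ssec:sound} and \S\,\ref{ssec:complete}.

\subsection{Soundness and Completeness}\label{ssec:statements}

The \emph{forecast} $\op{Fc}^n_s$ of a typing is a multiset of events. It contains
$(\lambda,g)$ for each element of the weight with grade $g\le n$, and $(a,g)$ for each
element of $\rho$ with address $a$ and grade $g\le n$. Let $\op{Prod}(M)$ be the sentence
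of $\PA$ saying that $M$ is productive on~$s$.

\begin{theorem}[Soundness]\label{thm:sound}
Let $M$ have a typing over $\Theta$, and let $s$ satisfy $\Theta$. Then $M$ is productive
on $s$, and $\op{Tr}^n_s(M)\sqle\op{Fc}^n_s$ for all $n$. If the typing is exact, then
\[ \op{Tr}^n_s(M)=\op{Fc}^n_s\qquad\text{for all }n. \]
If $\Theta$ extends $\PA$, these conclusions are theorems of $\Theta$. Productivity and
the inequality also hold for oblivious typings, with addresses erased from events.
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
For $\Theta$ extending $\PA$, the following are equivalent:
\begin{enumerate}
\item $\Theta$ proves $\op{Prod}(M)$;
\item $M$ has an exact typing over $\Theta$;
\item $M$ has a typing over $\Theta$.
\end{enumerate}
The typing in (2) is computed from $M$ and the format, independently of~$\Theta$.
\end{theorem}

Consequently $\Theta$ proves a bound on the cost or lookahead of such a program exactly
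when it proves that bound on the forecast of this typing.

\begin{corollary}\label{cor:absolute}
\begin{enumerate}
\item Let $\mathcal S$ be any set of inputs, and let $\Theta_{\mathcal S}$ consist of the
sentences true of all $s\in\mathcal S$. A program is productive on every $s\in\mathcal S$
iff it has an exact typing over $\Theta_{\mathcal S}$.
\item Let $\mathcal M$ be a recursively enumerable set of programs that are productive on
all inputs. There is a recursively enumerable theory, satisfied by all inputs, over which
every $M\in\mathcal M$ has an exact typing.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:complete} to $\Theta_{\mathcal S}$ and to
$\PA+\{\op{Prod}(M)\mid M\in\mathcal M\}$.\qed
\end{proof}

The second item is the most that Tatsuta's theorem \cite{Tat08} allows. No effective
system accepts all productive programs, but each sound effective system is contained in a
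sound effective instance of~$\DT$.

\subsection{Proof of Soundness}\label{ssec:sound}

Fix a typing, an input $s$ satisfying $\Theta$, and a depth $n$. We instantiate the typing
up to time $n$, obtaining a finite derivation without indices. Head reduction then
consumes its events one at a time.

\subsubsection{Closed Types.}
We identify types without free index variables when they agree after evaluation of their
closed index terms. The \emph{unfolding} of a closed type $X(\vec a)$ is the instance of
its applicable clause. Any other closed type is its own unfolding. Let $\sim$ be the least
equivalence containing $(A\theta,B\theta)$ whenever $\Phi\vdash A\equiv B$ occurs in the
typing and the valuation $\theta$ satisfies~$\Phi$.

\begin{lemma}[Inversion]\label{lem:inv}
If $A\sim B$, then either both unfold to $\alpha$, or they unfold to arrows $m\lto A'$ and
$m'\lto B'$ with $A'\sim B'$. In the second case, $m$ and $m'$ have equally many elements
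of each grade in each $\sim$-class.
\end{lemma}
\begin{proof}
The conclusion defines an equivalence relation, so it suffices to treat the generating
pairs, by induction on the derivation of $\Phi\vdash A\equiv B$. In the two rules for $X$,
both sides have the same unfolding. In the rule for arrows, the exact comparison gives a
grade-preserving bijection. Corresponding elements form generating pairs, and so do the
codomains.\qed
\end{proof}

We use $\sigma,\tau$ for $\sim$-classes, and write $\tau\triangleright m\lto\tau'$ if the
members of $\tau$ unfold to such an arrow. By Lemma~\ref{lem:inv}, $\tau$ determines
$\tau'$, and it determines $m$ as a multiset of graded classes. For a closed family $F$,
let $F^t$ be the multiset of pairs $(E,t+g)$, one for each element with label $E$ and
grade $g\le n-t$. Types in labels are taken modulo~$\sim$.

\begin{definition}[Timed derivations]
A \emph{timed derivation} is a finite tree of judgements $\Gamma\vdash_tN:\tau$ with
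$t\le n$, where $\Gamma$ assigns to variables finite multisets of pairs (class, time). The
rules are:
\begin{enumerate}
\item $x:[(\tau,t)]\vdash_tx:\tau$.
\item If $\tau\triangleright m\lto\tau'$ and $X\sqle m^t$, from
  $\Gamma,x:X\vdash_tN:\tau'$ infer $\Gamma\vdash_t\lambda x.N:\tau$.
\item If $\tau\triangleright m\lto\tau'$ and $m^t=[(\sigma_i,t_i)]_{1\le i\le l}$, from
  $\Gamma\vdash_tN:\tau$ and all $\Gamma_i\vdash_{t_i}N':\sigma_i$ infer
  $\Gamma+\sum_i\Gamma_i\vdash_tNN':\tau'$.
\item From $\vdash_tP_{s(a)}[a]:\tau$ infer $\vdash_t\iota_a:\tau$.
\end{enumerate}
The multiset $\op{ev}(\D)$ has an event $(\lambda,t)$ for each use of rule 2 in $\D$, and
an event $(a,t)$ for each use of rule 4. The derivation is \emph{exact} if $X=m^t$ in
every use of rule~2.
\end{definition}

A timed derivation can be \emph{delayed} from time $t$ to any $t'$ with $t\le t'\le n$.
Add $t'-t$ to all times, and delete the argument premises whose time now exceeds $n$.
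Rule~2 remains valid, since the image in $m^t$ of a surviving element of $X$ also
survives. The new context and events are $\sqle$ the old ones.

\begin{lemma}[Instantiation]\label{lem:inst}
There is a timed derivation $\D$ of $\vdash_0M:B$ with $\op{ev}(\D)\sqle\op{Fc}^n_s$. If
the typing is exact, then $\D$ is exact and equality holds.
\end{lemma}
\begin{proof}
Take a judgement $\Phi;\Gamma\vdash^wN:A$ of the typing, a valuation $\theta$ satisfying
$\Phi$, and $t\le n$. By induction on its derivation we build a timed derivation of
$N\theta:A\theta$ at time $t$, leaving constants as open leaves. Its context entries, open
leaves and events are respectively $\sqle$ the multisets $(\Gamma(x)\theta)^t$,
$(\Gamma(\iota)\theta)^t$ and $(w\theta)^t$, with equality in the exact case.

The cases $\mathsf{(ax)}$, $\mathsf{(in)}$ and $\mathsf{(abs)}$ are immediate. For
$\mathsf{(app)}$, instantiate the right premise at time $t+G$, once for each value of
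$\vec x$ satisfying $\varphi$ and $t+G\le n$. There are finitely many such values, because
the comprehension is finitary. For $\mathsf{(sub)}$, a comparison $F\sqle F'$ gives
$F^t\sqle F'^t$, since its injection does not increase grades. An exact comparison gives
$F^t=F'^t$.

It remains to close the leaves. Apply the construction to $M$ at time $0$. For each of the
finitely many elements of $\rho^0$, it also applies to $P_{s(W)}[W]$ at time $G$. The last
condition of Definition~\ref{def:typing} injects the leaves of all these derivations into
$\rho^0$, preserving addresses and classes and not increasing times. By injectivity, the
elements reachable from the leaves of $M$ form a finite tree. Working from its leaves
towards its root, delay each completed derivation to the time of the leaf that it serves,
and attach it there by rule~4. The event of that rule is accounted for by the element of
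$\rho^0$.

In the exact case the injection is a time-preserving bijection, so nothing is delayed.
Every element of $\rho^0$ serves a leaf of $M$ or a leaf of an element with smaller
address, since $ra+j>a$ for $j\ge1$. So all elements are reachable, and equality follows.

In the oblivious case, fix the injection on the requests in $R_0$ and $R$, which do not
depend on $k$. Build the tree from its root. An element serving a leaf $\iota_a$ uses the
derivation for $P_{s(a)}$, with the addresses of $P_{s(a)}[a]$.\qed
\end{proof}

\begin{lemma}[Subject reduction]\label{lem:sr}
Let $\D$ derive $\Gamma\vdash_tN:\tau$, and let $N$ head reduce to $N'$ by one step with
event label $e$. There is a derivation $\D'$ of $\Gamma'\vdash_tN':\tau$ with
\[ \Gamma'\sqle\Gamma\qquad\text{and}\qquad
   \op{ev}(\D')+[(e,t)]\sqle\op{ev}(\D). \]
If $\D$ is exact, then so is $\D'$, and both inequalities are equalities.
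\end{lemma}
\begin{proof}
The head position is reached through rule 2 and left premises of rule 3. It therefore has
exactly one subderivation, which is at time $t$. For a read, remove the use of rule~4.

For a redex $(\lambda x.N_1)N_2$, the abstraction and the application use the same class,
hence the same $m$. The axioms for $x$ form a multiset $X\sqle m^t$, and the derivations
of $N_2$ are indexed by $m^t$. Replace each axiom by the derivation that the injection
assigns to it, suitably delayed, and discard the unused derivations. This types
$N_1[N_2/x]$ and removes one event $(\lambda,t)$. Contexts and other events can only
decrease for $\sqle$, so the enclosing uses of rule~2 remain valid. If $X=m^t$, nothing is
delayed or discarded.\qed
\end{proof}

Call a class an \emph{output class}, or a \emph{probe class}, if one of its members
satisfies $\op{Out}$, or $\op{Prb}$. By Lemma~\ref{lem:inv}, the two clauses of
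Definition~\ref{def:output} hold for classes.

\begin{lemma}\label{lem:trace}
Let $\D$ derive $\Gamma\vdash_tN:\tau$, where $\tau$ is an output class and $\Gamma$
contains only probe classes. The evaluation of $N$ from depth $t$ down to depth $n$
terminates, and its events are $\sqle\op{ev}(\D)$. Equality holds if $\D$ is exact.
\end{lemma}
\begin{proof}
By induction on $n-t$, then on the number of events of $\D$. If $N$ has a head step, apply
Lemma~\ref{lem:sr}. Otherwise $N=\lambda x_1\dots x_k.yN_1\dots N_l$. The abstractions
give $k$ events $(\lambda,t)$, both in $\D$ and in the evaluation. Since $\tau$ is an
output class, the $x_i$ only receive probe classes. Thus $y$ has a probe class, whether it
is bound or free.

If $t=n$, the $N_j$ have no subderivation and we are done. If $t<n$, each $N_j$ has
exactly one, at time $t+1$, with an output class and a context of probe classes. These
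subderivations carry all remaining events of $\D$, and the induction hypothesis applies
to them.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
Lemmas~\ref{lem:inst} and~\ref{lem:trace} give productivity and the statements on traces.

Suppose that $\Theta$ extends $\PA$. The typing contains finitely many expressions, and
all closed types above are instances of them. Hence unfolding, $\sim$, and being a timed
derivation are defined by arithmetical formulas in $s$. Here ``equally many'' means that,
for every $k$, one side has at least $k$ elements iff the other has. The inductions on the
fixed typing are finite lists of implications, whose hypotheses are side conditions proved
in $\Theta$. All other inductions concern numbers, finite chains of generating pairs, or
finite trees. The argument is therefore a proof in $\Theta$, with $n$ as a variable.\qed
\end{proof}

\subsection{Proof of Completeness}\label{ssec:complete}

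\subsubsection{The Proof at a Glance.}
We run $M$ on a Krivine machine that explores the whole B\"ohm tree. Each subterm of $M$
is typed once, with an index ranging over its visits by the machine. The type of a visit
describes how the arguments on the stack will be used later. One recursive declaration
expresses all these types. Productivity is needed only to show that the families are
finitary.

\subsubsection{The Machine.}
Rename the bound variables of $P_0,\dots,P_D$ apart. The run is a tree of \emph{states},
named by positive integers that code their paths from the root. A state $p$ carries a
number $\op{time}(p)$ and a tuple $(u,a,e,\pi)$. The \emph{code} $u$ is a subterm
occurrence in some $P_k$, and $a=\op{adr}(p)$ is an address. The \emph{environment} $e$
maps variables to earlier states, and the \emph{stack} $\pi$ is a list of earlier states.
The root $p_0$ carries $(P_0,0,\varnothing,\varepsilon)$ at time~$0$.

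If $c$ carries $(NN',a,e,\pi)$, write $\op{arg}(c)\eqdef(N',a,e)$. The following table
gives the kind of a state $p$ carrying $(u,a,e,\pi)$, and its successor $p^+$, which has
the same time.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{push} & u=NN' & (N,\,a,\,e,\,p::\pi)\\
\text{pop} & u=\lambda x.N,\ \pi=c::\pi' & (N,\,a,\,e[x\mapsto c],\,\pi')\\
\text{print} & u=\lambda x.N,\ \pi=\varepsilon & (N,\,a,\,e[x\mapsto p],\,\varepsilon)\\
\text{read} & u=z_j & (P_{s(ra+j)},\,ra+j,\,\varnothing,\,\pi)\\
\text{call} & u=x,\ e(x)\text{ a push state} & (\op{arg}(e(x)),\,\pi)
\end{array}
\]
In the remaining case $u=x$ and $e(x)$ is a print state. Then $p$ is \emph{final}. For
each $c$ in its stack it has a child carrying $(\op{arg}(c),\varepsilon)$, at time
$\op{time}(p)+1$.

A state built from $\op{arg}(c)$, by a call or as a child, is said to \emph{enter} $c$. A
\emph{segment} is a maximal sequence $p,p^+,p^{++},\dots$, and every segment starts with
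an empty stack.

\begin{lemma}\label{lem:finite}
If $M$ is productive on $s$, there are finitely many states at each time.
\end{lemma}
\begin{proof}
Choose a fresh variable $y_c$ for each print state $c$. Let $\langle u,a,e\rangle$ be
$u[a]$ with each free variable $x$ replaced by $y_{e(x)}$ or by
$\langle\op{arg}(e(x))\rangle$, according to the kind of $e(x)$. This is well defined,
since environments refer to earlier states. Read a state back as
\[ \lambda\vec y.\,\langle u,a,e\rangle\,
   \langle\op{arg}(c_1)\rangle\dots\langle\op{arg}(c_l)\rangle, \]
where $\pi=c_1::\dots::c_l$ and $\vec y$ lists the variables of the earlier print states
of the segment. A pop or a read performs one head step on this term, and the other
transitions leave it unchanged. A final state reads back as a head normal form whose
arguments are the read-backs of its children.

An infinite segment contains infinitely many pops or reads. Otherwise its read-back would
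eventually be constant. Each later push or print increases $|\vec y|+l$, which is bounded
by the size of that term, so eventually only calls would occur. But in a sequence of
calls, each state entered is a strict ancestor of the one entered before.

So if $M$ is productive, every segment is finite. Each final state has finitely many
children, and the claim follows by induction on time.\qed
\end{proof}

\subsubsection{Two Structures on the Run.}
The first structure follows the syntax. Let $q$ be a state whose code is not a whole
$P_k$. If its code is the body of an abstraction or the function part of an application,
its \emph{parent} is its predecessor. If its code is an argument, its parent is the state
it enters. Write $q\succeq p$ if $p$ is reached from $q$ by taking zero or more parents.

The code of the parent is the occurrence immediately above the code of $q$. The parent has
the same address, and a time no greater than that of $q$. A pop or print state $p$ is the
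parent of $p^+$ only. A push state $p$ is the parent of $p^+$ and of the states entering
$p$. Other states are not parents. The states without a parent are $p_0$ and the
successors of read states.

The second structure follows the stack. Push and print states are called \emph{cells}. If
the stack of $p$ is non-empty, let $\kappa(p)$ be its top. Otherwise let $\kappa(p)$ be
the first print state among $p,p^+,\dots$, or $0$ if there is none. For a cell $c$,
define:
\begin{itemize}
\item if $c$ is a push state, $\op{nxt}(c)\eqdef\kappa(c)$, and $\op{use}(q,c)$ means that
  $q$ enters $c$;
\item if $c$ is a print state, $\op{nxt}(c)\eqdef\kappa(c^+)$, and $\op{use}(q,c)$ means
  that $q$ is a final state whose variable is bound to~$c$.
\end{itemize}
All these notions are definable in $\PA$. Functions take the value $0$ outside their
domains.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
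\item If $p$ is a push state, then $\kappa(p^+)=p$. If $p$ is a call or read state, then
  $\kappa(p^+)=\kappa(p)$.
\item Let $p$ have code $\lambda x.N$, and put $c=\kappa(p)$. Then $c$ is a cell,
  $\op{time}(c)=\op{time}(p)$, and $\op{nxt}(c)=\kappa(p^+)$.
\item For such $p$ and $c$, the states $q\succeq p$ whose code is an occurrence of $x$ are
  in bijection with the states $q'$ such that $\op{use}(q',c)$. The bijection is
  $q\mapsto q$ if $p$ is a print state, and $q\mapsto q^+$ otherwise. It preserves
  $\kappa$ and time.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1, and item 2 for a print state, follow from the definitions. If $p$ pops $c$, then
$c$ lies in the same segment, and $c$ and $p^+$ have the same stack. No print occurs from
$c$ to $p$, since $c$ is on the stack from $c^+$ to $p$. Hence $\kappa(c)=\kappa(p^+)$.

For item 3, note that a state has the environment of its parent $b$, extended by
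$x\mapsto\kappa(b)$ if $b$ has code $\lambda x.N$. So a state $q$ with code $x$ binds $x$
to $\kappa(b)$, where $b$ is the unique state with code $\lambda x.N$ such that
$q\succeq b$. A cell is popped at most once, so $\kappa$ is injective on pop and print
states. The states $q$ of the statement are therefore exactly the call or final states
whose variable is bound to $c$. If $c$ is a print state, these are its uses by definition.
Otherwise $c$ is popped, so it is not on the stack of a final state. It is then entered by
the successors of these $q$ and by no other state. Item~1 gives preservation
of~$\kappa$.\qed
\end{proof}

\subsubsection{The Canonical Typing.}
We use the single declaration
\begin{gather*}
U(c)\eqdef\bigl(c=0:\alpha\ \bigm|\ c\ne0:m(c)\lto U(\op{nxt}(c))\bigr),\\
m(c)\eqdef[U(\kappa(q)):\op{time}(q)-\op{time}(c)]_{q\mid\op{use}(q,c)}.
\end{gather*}
For an index term $I$, abbreviate
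$[E:\op{time}(q)-\op{time}(I)]_{q\mid q\succeq I\wedge\psi}$ as $\{E\mid\psi\}_I$. For an
occurrence $u$, and each variable $x$ free in $u$ other than the $z_j$, put
\begin{align*}
\Gamma_u(I)(x)&\eqdef\{U(\kappa(q))\mid\text{the code of $q$ is an occurrence of $x$}\}_I,\\
\Gamma_u(I)(\iota)&\eqdef\{(\op{adr}(q^+),U(\kappa(q)))\mid\text{$q$ is a read state}\}_I,\\
w(I)&\eqdef\{\lambda\mid\text{$q$ is a pop or print state}\}_I.
\end{align*}
Lemmas~\ref{lem:finite} and~\ref{lem:cells}, and the facts stated between them, are
proved by arithmetical induction along the run. They are therefore available in~$\PA$.

\begin{lemma}\label{lem:canonical}
Suppose that $\Theta$ proves $\op{Prod}(M)$, and that under $\Phi$ it proves that $I$ is a
state with code $u$ and address $W$. Then there is a derivation, using only exact
comparisons, of
\[ \Phi;\,\Gamma_u(I)\vdash^{w(I)}u[W]:U(\kappa(I)). \]
\end{lemma}
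\begin{proof}
By induction on $u$.

If $u$ is a variable or some $z_j$, the only $q\succeq I$ is $I$ itself. Apply
$\mathsf{(ax)}$ or $\mathsf{(in)}$, followed by $\mathsf{(sub)}$. In the second case we
use $\op{adr}(I^+)=rW+j$.

If $u=\lambda x.N$, apply the induction hypothesis to $N$ and $I^+$. By
Lemma~\ref{lem:cells}, the entry for $x$ compares exactly with $m(\kappa(I))$. Rule
$\mathsf{(abs)}$ gives the type $m(\kappa(I))\lto U(\kappa(I^+))$, which is equivalent to
$U(\kappa(I))$ by Lemma~\ref{lem:cells}(2). The states $q\succeq I$ are $I$ and the
states $q\succeq I^+$. So the remaining entries and the weight $w(I^+)+[\lambda:0]$
compare exactly with the required ones.

If $u=NN'$, the induction hypothesis for $N$ and $I^+$ gives the type
\[ U(\kappa(I^+))\equiv U(I)\equiv m(I)\lto U(\kappa(I)). \]
Under $\Phi\wedge\op{use}(q',I)$, the state $q'$ has code $N'$ and address $W$. So the
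induction hypothesis also gives the right premise of $\mathsf{(app)}$. The comprehension
$m(I)$ is finitary by Lemma~\ref{lem:finite}. Every $q\succeq I$ other than $I$ satisfies
exactly one of the following: $q\succeq I^+$, or $q\succeq q'$ for a unique $q'$ entering
$I$. In the second case
\[ (\op{time}(q')-\op{time}(I))+(\op{time}(q)-\op{time}(q'))
   =\op{time}(q)-\op{time}(I). \]
Hence the maps $q\mapsto q$ and $(q',q)\mapsto q$ give exact comparisons with
$\Gamma_u(I)$ and $w(I)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:complete}]
Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:sound}. Assume (1). Let
$\chi(p)$ say that $p$ is the successor of a read state, and put
\[ B\eqdef U(\kappa(p_0)),\qquad
   \rho\eqdef[(\op{adr}(p),U(\kappa(p))):\op{time}(p)]_{p\mid\chi}. \]
Then $\rho$ is finitary by Lemma~\ref{lem:finite}. Lemma~\ref{lem:canonical} types $M$,
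taking $I=p_0$. It also types $P_k[\op{adr}(p)]$ under $\chi\wedge s(\op{adr}(p))=k$,
taking $I=p$, and the resulting requests and weight do not depend on $k$. Every read state
$q$ satisfies $q\succeq p$ for exactly one state $p$ without a parent. So $q\mapsto q^+$
gives the last comparison of Definition~\ref{def:typing}, which is exact by
Lemma~\ref{lem:cells}(1).

It remains to see that $B$ is an output type. Let $\op{out}_U(c)$ say that $c$ is $0$ or a
print state. Let $\op{prb}_U(c)$ say that $c$ is $0$ or lies on the stack of a final
state. Then $\op{out}_U(\kappa(q))$ holds if $q$ has an empty stack, and
$\op{prb}_U(\kappa(q))$ holds if $q$ is final. This gives $\op{Out}(B)$. It also gives the
condition on $\op{out}_U$, since for a print state $c$ the stack of $c^+$ is empty and the
uses of $c$ are final.

Now let $c$ lie on the stack of a final state. It is never popped, so it occurs in no
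environment. Its only use is the corresponding child, which has time $\op{time}(c)+1$ and
an empty stack. Moreover $\op{nxt}(c)$ is the cell below $c$ on that stack if there is
one. Otherwise it is $0$, because no print follows $c$ in its segment. This is the
condition on $\op{prb}_U$.\qed
\end{proof}

\begin{remark}
Only the finitariness conditions use $\op{Prod}(M)$. Without them the construction types
every term, in agreement with Vial's theorem on the infinitary relational model
\cite{Via18}.
\end{remark}

\section{A Decidable Fragment Characterising Polynomial Time}\label{sec:poly}

The canonical typing relies on a strong index theory. We now determine what remains with a
decidable one. A \emph{Presburger typing} is an oblivious typing over Presburger
arithmetic. Its finitely many side conditions are Presburger sentences, so it can be
checked by an algorithm.

We use the format of Scott-encoded streams, with $D\ge2$ digits. A program \emph{computes}
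a map $F$ on streams if, on each input $s$, its B\"ohm tree is the encoding of $F(s)$. As
usual in computable analysis \cite{KF82}, $F$ is \emph{polynomial-time} if
\[ F(s)(n)=g\bigl(1^n,\;s(0)\dots s(p(n))\bigr) \]
for some polynomial $p$ and some polynomial-time function $g$. With three digits, this
covers real functions in signed-digit representation.

\begin{theorem}\label{thm:poly}
A map on streams is polynomial-time iff it is computed by a program with a Presburger
typing.
\end{theorem}

\subsection{Typability Implies Polynomial Time}

Each event of the derivation built in Lemma~\ref{lem:inst} is determined by a position in
the typing and a valuation of the enclosing binders, with total grade at most $n$. For
each position these valuations form a finite set, Presburger-definable from $n$. By
quantifier elimination, a Presburger-definable function $\N\to\N$ is $O(n)$. So the
coordinates of these valuations are $O(n)$, and there are polynomially many of them. By
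Lemma~\ref{lem:trace}, some polynomial $q(n)$ bounds the size of $\op{Tr}^{n+1}_s(M)$ for
all~$s$.

The digit $F(s)(n)$ lies at depth $n+1$. An address $a+1$ is only read after $a$, so the
addresses read down to that depth are below $q(n)$. Replace $\iota_0$ in $M$ by the first
$q(n)$ cells of the input, ending in a fresh variable. Down to depth $n+1$, the resulting
pure term $N$ performs the same $\beta$-steps as $M$.

If $L$ head reduces to $\lambda c.cHL'$ in $k$ steps, then $LP\vec Q$ head reduces to
$(cHL')[P/c]\,\vec Q$ in $k+1$ steps. Head reduction is also stable under substitution.
Hence the term
\[ N\,\underbrace{(\lambda hx.x)\dots(\lambda hx.x)}_{n}\,(\lambda hx.h) \]
head reduces to the normal form $\tm d_{F(s)(n)}$ in at most $q(n)+3(n+1)$ steps.

We conclude by the invariance theorem of Accattoli and Dal Lago \cite{AD12,AD16}. If a
term has a leftmost-outermost reduction to normal form of length $k$, a shared
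representation of that normal form is computable in time polynomial in $k$ and in the size
of the term. Equality of the terms denoted by two shared representations is decidable in
polynomial time.\qed

\subsection{Typing the Polynomial-Time Functions}

Let $F$ be polynomial-time. We encode a machine for $F$ by affine terms, and drive it by a
clock whose types count the digits read. We write $A^k\to B$ for $k$ successive arguments
of type $A$, and put
\[ O\eqdef\alpha^D\to\alpha,\qquad
   S\eqdef([O:1]\lto[S:1]\lto\alpha)\to\alpha. \]
Then $S$ is an output type: take $\op{out}_S=\top$, and $\bot$ for all other constraints
of Definition~\ref{def:output}.

\subsubsection{The Machine.}
We use $h$ stacks of digits and a register holding one digit, with the loop-free commands
\[ Q\;::=\;\op{skip}\;\mid\;\op{set}_b;Q\;\mid\;\op{push}_{i,b};Q
   \;\mid\;\op{pop}_i(Q_0,\dots,Q_D). \]
The last command runs $Q_0$ if stack $i$ is empty. Otherwise it removes the top digit $b$
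and runs~$Q_b$.

There are commands $Q_1,\dots,Q_D$ and a polynomial $p'$ with the following property.
Start with $1^n$ on the first stack and the others empty, and run
$Q_{s(0)},Q_{s(1)},\dots$ in turn. After at least $p'(n)$ commands, the first stack holds
$1^n$ and the register holds $F(s)(n)$. Indeed, one stack can store a finite control. The
machine saves the incoming digits while it counts to $p(n)$. It then ignores further
digits, simulates a Turing machine for $g$ with two stacks per tape, and idles.

Encode stacks by $\tm{nil}\eqdef\lambda k_0\dots k_D.k_0$ and
$\tm{cons}_b\,v\eqdef\lambda k_0\dots k_D.k_b\,v$. Write $\vec v=v_1\dots v_h$, and
$\vec v'$ for $\vec v$ without $v_i$. Commands are encoded by
\begin{align*}
\enc{\op{skip}}&\eqdef\lambda\vec v\,o\,c.\,c\,\vec v\,o,\\
\enc{\op{set}_b;Q}&\eqdef\lambda\vec v\,o.\,\enc Q\,\vec v\,\tm d_b,\\
\enc{\op{push}_{i,b};Q}&\eqdef\lambda\vec v.\,\enc Q\;\vec v[\tm{cons}_b\,v_i/v_i],\\
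\enc{\op{pop}_i(Q_0,\dots,Q_D)}&\eqdef\lambda\vec v.\,v_i\,L_0\,L_1\dots L_D\,\vec v',
\end{align*}
where $L_0\eqdef\lambda\vec v'.\enc{Q_0}\,\vec v[\tm{nil}/v_i]$ and
$L_b\eqdef\lambda v_i\vec v'.\enc{Q_b}\,\vec v$ for $b\ge1$. Declare
\begin{gather*}
\op{Cont}\eqdef V^h\to O\to S,\qquad
\op{Cmd}\eqdef V^h\to O\to\op{Cont}\to S,\\
E\eqdef V^{h-1}\to O\to\op{Cont}\to S,\qquad
V\eqdef E\to(V\to E)^D\to E.
\end{gather*}
In $\enc Q$ each variable occurs at most once. Following the shape of the term, and using
$\mathsf{(sub)}$ for unused variables, we get $\enc Q:\op{Cmd}$. The recursion in $V$ is
neither positive nor guarded, which $\DT$ permits.

\subsubsection{Reading the Input.}
Choose $d\ge2$ such that $\binom{n+d-1}{d-1}\ge p'(n-1)$ for all $n\ge1$. A
\emph{position} is a tuple $\vec a$ of naturals with $a_1\ge\dots\ge a_d$ and $a_1\ge1$.
There are $\binom{n+d-1}{d-1}$ positions with $a_1=n$. They index the reads of round $n$,
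which produces $F(s)(n-1)$.

Let $\op{next}(\vec a)$ be the lexicographic successor of $\vec a$ among the positions
with the same first entry, or $\vec 0$ if there is none. This function is
Presburger-definable. Put
\begin{gather*}
Z(\vec a)\eqdef[\op{In}(\vec a):0]_{\,\mid\vec a\ne\vec0},\qquad
K(\vec a)\eqdef Z(\vec a)\lto\op{Cont},\\
\op{In}(\vec a)\eqdef
  \bigl((\op{Cmd}^D\to\op{Cmd})\to Z(\op{next}(\vec a))\lto S\bigr)\to S,\\
\tm{step}\eqdef\lambda k\,z\,\vec v\,o.\;
  z\,\bigl(\lambda b\,z'.\,b\,\enc{Q_1}\dots\enc{Q_D}\,\vec v\,o\,(k\,z')\bigr).
\end{gather*}
For every position $\vec a$ we have $\tm{step}:K(\op{next}(\vec a))\to K(\vec a)$. Every
input cell $\lambda c.c\,\tm d_k\,\iota$ has type $\op{In}(\vec a)$, with requests
$Z(\op{next}(\vec a))$ and a weight independent of~$k$.

\subsubsection{The Clock.}
Given variables $f_1,\dots,f_{d-1}$, define the terms $g_d\eqdef\tm{step}$ and
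$g_j\eqdef\lambda k.f_j(g_{j+1}k)$. The program is
\begin{align*}
\tm{emit}&\eqdef\lambda z'\,\vec v\,o\,c.\;
  c\,o\,\bigl(y\,g_1\dots g_{d-1}\,z\,(\tm{cons}_1v_1)\bigr),\\
\tm{round}&\eqdef\lambda y\,f_1\dots f_{d-1}\,z\,v.\;
  g_1\,\tm{emit}\,z\,v\,\tm{nil}\dots\tm{nil}\,\tm d_1,\\
M&\eqdef Y\,\tm{round}\,\tm{step}\dots\tm{step}\,\iota_0\,\tm{nil},
\end{align*}
with $h-1$ copies of $\tm{nil}$ in $\tm{round}$ and $d-1$ copies of $\tm{step}$ in $M$.

By induction on $n$ and Pascal's rule, in round $n\ge1$ the term $g_j$ is convertible to
the composite of $\binom{n+d-j}{d-j}$ copies of $\tm{step}$. So round $n$ restarts from
the beginning of the input, with $1^{n-1}$ on the first stack, and runs at least $p'(n-1)$
commands. It then emits $F(s)(n-1)$. Hence $M$ computes~$F$.

To type $M$, we pad short tuples with zeros and put, for $n\ge1$ and $1\le j<d$,
\begin{align*}
m_j(n)&\eqdef[K(\vec u,n)\to K(\vec u):u_1-n]_{\vec u\mid u_1\ge\dots\ge u_j\ge n},\\
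A(n)&\eqdef m_1(n)\lto\dots\lto m_{d-1}(n)\lto
  [\op{In}(t):t-n]_{t\mid t\ge n}\lto V\to S.
\end{align*}
Let $u_1\ge\dots\ge u_j\ge n$. By downward induction on $j$,
\[ g_j:K(\op{next}(\vec u,n,\dots,n))\to K(\vec u). \]
This typing uses each $f_l$ with $l\ge j$ once, at the element of $m_l(n)$ with index
$(\vec u,n,\dots,n)$.

We claim that $\tm{round}:[A(n+1):1]\lto A(n)$. The head occurrence of $g_1$ is typed with
$\vec u=(n)$. It has type $K(\vec0)\to K(n)$, and $\tm{emit}$ is to have type $K(\vec0)$.
If $u_j\ge n+1$, then $\op{next}(\vec u,n,\dots,n)=(\vec u,n+1,0,\dots,0)$. So the
argument $g_j$ of $y$ has all the types in $m_j(n+1)$.

Consider now the uses of $f_l$. The head occurrence of $g_1$ gives the index
$(n,\dots,n)$. The argument $g_j$, for $j\le l$, gives the indices whose first $j$ entries
exceed $n$ and whose other entries equal $n$. These sets partition the indices of
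$m_l(n)$. The grades agree: they are $0$ in the first case, and $1+(u_1-n-1)$ in the
second, because the call to $y$ is an argument of grade~$1$. Likewise $z$ is used at index
$n$ now, and at the indices $t>n$ by $y$. Finally $o$ and $v_1$ are declared at grade $0$
and used at grade $1$, which $\mathsf{(sub)}$ allows. This proves the claim.

Example~\ref{ex:Y}, applied to $A(t+1)$, gives $M:S$ with requests
$[\op{In}(t):t-1]_{t\mid t\ge1}$. Take
\[ \rho\eqdef[\op{In}(\vec a):a_1-1]_{\vec a\mid\vec a\text{ is a position}}, \]
which is finitary. The first position of each round is requested by $M$, and every other
position by its predecessor, at the same grade. All constraints and maps used above are
Presburger-definable, so $M$ has a Presburger typing. This completes the proof of
Theorem~\ref{thm:poly}.\qed

\section{Conclusion}

Grade variables and recursive types can be combined freely once uses are counted and
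supplied families are finitary. The index theory then determines the strength of the
system. Presburger indices give polynomial time, an extension of Peano arithmetic gives
the programs that it proves productive, and the true theory of a class of inputs gives all
programs productive on that class.

\subsubsection{Further Work.}
Our results have three limits. First, Theorem~\ref{thm:complete} is a relative
completeness theorem. The canonical typing describes the run of the program, and the proof
of finitariness must still be found in $\Theta$. Second, Theorem~\ref{thm:poly} captures
all polynomial-time functions, but not all programs computing them, and we give no
inference procedure for Presburger typings. Third, our costs are those of head reduction,
which shares no work. A version for call-by-need would be closer to the way lazy streams
are executed.

\begin{thebibliography}{FHHP15}

\bibitem[AD12]{AD12} Accattoli, B., Dal Lago, U.: On the invariance of the unitary cost
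model for head reduction. In: RTA (2012)

\bibitem[AD16]{AD16} Accattoli, B., Dal Lago, U.: (Leftmost-outermost) beta reduction is
invariant, indeed. Log. Methods Comput. Sci. 12(1) (2016)

\bibitem[AGK20]{AGK20} Accattoli, B., Graham-Lengrand, S., Kesner, D.: Tight typings and
split bounds, fully developed. J. Funct. Program. 30 (2020)

\bibitem[AM13]{AM13} Atkey, R., McBride, C.: Productive coprogramming with guarded
recursion. In: ICFP (2013)

\bibitem[BO24]{BO24} Breuvart, F., Olimpieri, F.: An indexed linear logic for idempotent
intersection types. arXiv:2401.14126 (2024)

\bibitem[CD26a]{CD26a} Cerda, R., Dal Lago, U.: Staying productive under the palm trees:
on graded coeffect typing in the tropical semiring. arXiv:2608.02596 (2026)

\bibitem[CD26b]{CD26b} Cerda, R., Dal Lago, U.: Graded intersection types.
arXiv:2611.17127 (2026)

\bibitem[Dal16]{Dal16} Dal Lago, U.: Infinitary lambda calculi from a linear perspective.
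In: LICS (2016)

\bibitem[dC18]{dC18} de Carvalho, D.: Execution time of $\lambda$-terms via denotational
semantics and intersection types. Math. Struct. Comput. Sci. 28(7) (2018)

\bibitem[DG12]{DG12} Dal Lago, U., Gaboardi, M.: Linear dependent types and relative
completeness. Log. Methods Comput. Sci. 8(4) (2012)

\bibitem[Ehr20]{Ehr20} Ehrhard, T.: Non-idempotent intersection types in logical form.
In: FoSSaCS (2020)

\bibitem[FHHP15]{FHHP15} F\'er\'ee, H., Hainry, E., Hoyrup, M., P\'echoux, R.:
Characterizing polynomial time complexity of stream programs using interpretations.
Theor. Comput. Sci. 585 (2015)

\bibitem[GSS92]{GSS92} Girard, J.-Y., Scedrov, A., Scott, P.J.: Bounded linear logic: a
modular approach to polynomial-time computability. Theor. Comput. Sci. 97(1) (1992)

\bibitem[Gua18]{Gua18} Guatto, A.: A generalized modality for recursion. In: LICS (2018)

\bibitem[KF82]{KF82} Ko, K., Friedman, H.: Computational complexity of real functions.
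Theor. Comput. Sci. 20(3) (1982)

\bibitem[Kri07]{Kri07} Krivine, J.-L.: A call-by-name lambda-calculus machine.
High.-Order Symb. Comput. 20(3) (2007)

\bibitem[Nak00]{Nak00} Nakano, H.: A modality for recursion. In: LICS (2000)

\bibitem[Tat08]{Tat08} Tatsuta, M.: Types for hereditary head normalizing terms.
In: FLOPS (2008)

\bibitem[Via17]{Via17} Vial, P.: Infinitary intersection types as sequences: a new answer
to Klop's problem. In: LICS (2017)

\bibitem[Via18]{Via18} Vial, P.: Every $\lambda$-term is meaningful for the infinitary
relational model. In: LICS (2018)

\end{thebibliography}
\end{document}
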